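\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\PI}{\partial_\infty}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Wild and Borderline Curves]{Asymptotic Plateau Problem in $\BHH$:\\ Wild and Borderline Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which curves at infinity bound area minimizing surfaces in $\BHH$, with no tameness or genericity assumption. We classify the curves for which solutions of the compact Plateau problem cannot escape to infinity. We determine exactly which caps at infinity belong to some strongly fillable curve, and which make every tall curve strongly fillable. We also prove an existence theorem at the critical height $\pi$.
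\end{abstract}

\maketitle

\section{Introduction}

Which curves at infinity of $M=\BHH$ bound an area minimizing surface? We consider this question in the product compactification $\overline M=\overline{\BH^2}\times[-\infty,\infty]$. Its boundary $\PI M$ is a sphere, made of the cylinder $S^1\times\BR$ and two closed disks at heights $\pm\infty$. A {\em curve} is a finite union of disjoint Jordan curves in this sphere, with no regularity assumed. As in \cite{Co1}, a curve is {\em strongly fillable} if it is the asymptotic boundary of a properly embedded area minimizing surface.

In $\BH^3$ the corresponding problem is always solvable \cite{An}. In $M$ it is solvable for vertical graphs \cite{NR}, but some curves bound no minimal surface at all \cite{ST}. Graphs with infinite boundary values were studied in \cite{CR,MRR}. Kloeckner and Mazzeo \cite{KM} showed that the boundary of a minimal surface can cross the two disks only along geodesics.

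The {\em caps} $\Gamma^\pm\subset\overline{\BH^2}$ of a curve $\Gamma$ are its intersections with the two disks. The curve is {\em finite} if they are empty, {\em tame} if they have finitely many components, and {\em wild} otherwise. A {\em gap} of $\Gamma$ is a component of $(\{\theta\}\times\BR)\setminus\Gamma$, and $\Gamma$ is {\em tall} if every gap is longer than $\pi$.

The closest earlier work is Coskunuzer's classification of finite curves \cite{Co2} (see also \cite{KMR}) and of tame infinite curves \cite[Theorem 1.1]{Co1}. The latter characterizes strong fillability by four conditions: the curve is tall, crosses the disks along geodesics, contains no arc of a corner circle, and is {\em fat at infinity}. Three kinds of curves are left out.
\begin{itemize}
\item Wild curves. For these, \cite{Co1} gives one fillable and one non-fillable example.
\item Tame curves which are neither fat nor skinny. Besides the exact polygons, these include an open set of caps, because both notions are defined only for regular polygons. Three geodesics cutting off very small, far apart arcs are an example.
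\item Curves whose shortest gap has length $\pi$, and the exceptional curves of \cite{Co2}.
\end{itemize}

To state our results, give a pairing of a finite subset of $S^1$ the {\em weight} $\prod|p-q|$, the product of the Euclidean lengths of its chords. A family of disjoint geodesics is {\em shortest} if no two share an endpoint and every finite subfamily has least weight among all pairings of its endpoints. A closed set $\Lambda\subset\overline{\BH^2}$ is a {\em shortest cap} if each of its components is a point of $S^1$ or the closure of a geodesic, and these geodesics form a shortest family. Put $K=\Lambda\cap S^1$, and color $\overline{\BH^2}\setminus\Lambda$ with two colors which change across each geodesic. A shortest cap is {\em taut} if no other shortest family with endpoints in $K$ induces the same coloring of $S^1\setminus K$. The empty cap is taut.

The complement of a curve $\Gamma$ splits into two open sets $\Omega_1,\Omega_2$, each with boundary $\Gamma$. We call $\Gamma$ {\em weakly tall} if, for $i=1,2$, every point of $\overline{\Omega_i}$ in the cylinder lies on a vertical segment of length $\pi$ in $\overline{\Omega_i}$. We call $\Gamma$ {\em stably fillable} if compact area minimizing surfaces whose boundaries converge to $\Gamma$ can never escape to infinity away from $\Gamma$ (Definition \ref{plateau}). Our main result is the following.

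\begin{thm}\label{main}
Let $\Gamma$ be any curve, finite or infinite, tame or wild.
\begin{enumerate}
\item If $\Gamma$ is strongly fillable, then it is weakly tall and both caps are shortest.
\item If $\Gamma$ is tall and both caps are taut, then it is strongly fillable.
\item $\Gamma$ is stably fillable if and only if it is tall and both caps are taut.
\end{enumerate}
\end{thm}

Part (3) is a classification with no exceptional curves. One would like the same for strong fillability, in terms of tallness and the caps. The next theorem shows that this is impossible, and that the conditions on the caps in (1) and (2) are both optimal.

\begin{thm}\label{caps}
Let $\Lambda^+$ and $\Lambda^-$ be the caps of some curve.
\begin{enumerate}
\item Some curve with these caps is strongly fillable if and only if both are shortest. In that case the curve can be chosen tall.
\item Every tall curve with these caps is strongly fillable if and only if both are taut.
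\end{enumerate}
\end{thm}

In particular, every sufficient condition on the caps, such as fatness, implies tautness. For tame caps, and for many wild ones, tautness is a finite computation.

\begin{prop}\label{explicit}
Let $\Lambda$ be the union of finitely many geodesics with disjoint closures and a closed set $K\subset S^1$ which contains their endpoints and has Hausdorff dimension less than $1/2$. Then $\Lambda$ is taut if and only if the geodesics form the only pairing of least weight of their endpoints.
\end{prop}

For example, the graph of a continuous function $f:S^1\to[-\infty,\infty]$ is strongly fillable whenever $\{|f|=\infty\}$ has dimension less than $1/2$, however fast $f$ grows.

Finally, call a gap {\em critical} if its length is exactly $\pi$.

\begin{thm}\label{critical}
Let $\Gamma$ be a curve with taut caps and no gap shorter than $\pi$. Assume that the midpoints of the critical gaps form a compact set, and that $\Gamma$ is a smooth graph $t=f(\theta)$ near each end of a critical gap. Whenever two components of $\Gamma$ are the graphs of $f$ and $f+\pi$ over the whole circle, assume also that $-4\frac{d^2}{d\theta^2}+f'^2-1$ has a negative eigenvalue on $S^1$. Then $\Gamma$ is strongly fillable.
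\end{thm}

The eigenvalue condition holds, for instance, if $\int f'^2<2\pi$. Klaser, Menezes and Ramos \cite{KMR} expected nonexistence whenever gaps of length at most $\pi$ occur over an open arc, and recorded this as open even in $\BHH$. Theorem \ref{critical} shows that the expectation fails in the case of equality.

As in \cite{Co1,KM}, existence comes from barriers near infinity. The difference is that we use no Scherk graphs. For an open set $V\subset S^1$, the union of all barriers supported on $V\times\BR$ turns out to be the product of $\BR$ with a length minimizing region of $\BH^2$. This reduces the problem at the caps to a problem in the plane, where wildness does no harm.

Section 2 collects the tools and proves Proposition \ref{explicit}. Theorems \ref{main}, \ref{caps} and \ref{critical} are proved in Sections 3, 4 and 5. Section 6 gives an example and describes what remains open.

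\section{Preliminaries}

\subsection{Minimizing Sets}

Let $X$ be $\BH^2$ or $M$. A set $E\subset X$ of locally finite perimeter is {\em minimizing} if no change inside a compact set decreases its perimeter $P$. A properly embedded surface in $M$ has least area among all surfaces with the same boundary, on every compact piece, exactly when it bounds a minimizing set. We use the following standard facts \cite{Gi,Si}.
\begin{itemize}
\item[(F1)] After a change on a null set, a minimizing set $E$ is open and lies on exactly one side of $\partial E$, which is a properly embedded analytic minimal hypersurface. The set $E^*=X\setminus\overline E$ is also minimizing. Every unit ball centered on $\overline E$ meets $E$ in volume at least some $c>0$.
\item[(F2)] If $E_n$ are minimizing in domains which exhaust $X$, a subsequence converges in $L^1_{loc}$ to a minimizing set $E$. Every compact subset of $E$ (of $E^*$) then lies in $E_n$ (in $E_n^*$) for large $n$.
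\end{itemize}
A component $E_0$ of a minimizing set $E$ is minimizing. Indeed, with $E_1=E\setminus E_0$, any competitor $F$ for $E_0$ satisfies $P(E_0)+P(E_1)\le P(F\cup E_1)\le P(F)+P(E_1)$ locally.

Let $\PI E$ be the set of limit points of $E$ at infinity. The {\em trace} $\tr E$ is the open set of points at infinity which have a neighborhood $N$ with $N\cap X\subset E$. For minimizing $E$, the boundary at infinity is the disjoint union of $\tr E$, $\tr E^*$ and $\PI(\partial E)$, and $\PI E$ is the complement of $\tr E^*$.

\begin{lem}[Comparison]\label{comp}
Let $B$ be minimizing, and let $E$ have least perimeter among the sets which agree with it outside a compact set $C$. If $B\setminus E\subset C$, then $B\subset E$ up to a null set. In particular, if $B$ and $E$ are minimizing and $\PI B\subset\tr E$, then $B\subset E$.
\end{lem}

\begin{proof}
In a bounded open set containing $C$ we have $P(B\cap E)+P(B\cup E)\le P(B)+P(E)$ and $P(B\cup E)\ge P(E)$. So $B\cap E$ is minimizing, and it agrees with $B$ outside $C$. The boundaries of these two sets are analytic and have no compact components. Hence they coincide, and $B\cap E=B$.
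\end{proof}

A {\em barrier} for an open set $\Omega\subset\PI M$ is a minimizing set $B\subset M$ with $\PI B\subset\Omega$. The half-spaces $\{\pm t>c\}$ are minimizing. Also, for every closed rectangle $R$ of height greater than $\pi$ in the cylinder, there is a minimizing set $B_R$ with $\PI B_R=R$ and $\tr B_R=\operatorname{int}R$; see \cite{ST} and \cite[Section 3.1]{Co2}. We call such $R$ a {\em tall rectangle}.

\begin{defn}[Plateau Sequences]\label{plateau}
Let $\Omega_1,\Omega_2\subset\PI M$ be disjoint open sets. Let $M_n$ be compact domains exhausting $M$, and let $E_n$ have least perimeter among the sets which agree with it outside $M_n$. We call $(E_n)$ a {\em Plateau sequence} for $(\Omega_1,\Omega_2)$ if every $p\in\Omega_1$ (every $p\in\Omega_2$) has a neighborhood $N$ in $\overline M$ such that $(N\cap M)\setminus M_n$ is contained in (is disjoint from) $E_n$ for all large $n$.

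The sequence {\em escapes} at $p$ if no neighborhood has this property with $N\cap M$ in place of $(N\cap M)\setminus M_n$. A curve is {\em stably fillable} if no Plateau sequence for its two sides escapes at any point of $\Omega_1\cup\Omega_2$.
\end{defn}

Plateau sequences exist. Take a continuous function $\psi$ on $\overline M$, smooth in $M$, which on $\PI M$ is positive exactly on $\Omega_1$ and negative exactly on $\Omega_2$. Then minimize perimeter among the sets equal to $\{\psi>\e_n\}$ outside $M_n$, where $\e_n\searrow0$ are regular values. The following is the barrier principle of \cite{Co1,KM}.

\begin{lem}[Barriers]\label{barrier}
Every Plateau sequence has a subsequence converging to a minimizing set which contains all barriers for $\Omega_1$ and is disjoint from all barriers for $\Omega_2$.
\end{lem}

\begin{proof}
If $B$ is a barrier for $\Omega_1$, then $B\setminus M_n\subset E_n$ for large $n$, since $\PI B$ is compact. So $B\subset E_n$ by Lemma \ref{comp}. Argue with complements for $\Omega_2$, and apply (F2).
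\end{proof}

Note that if $\Omega_1,\Omega_2$ are the sides of a curve $\Gamma$, and a minimizing set $E$ has $\Omega_1\subset\tr E$ and $\Omega_2\subset\tr E^*$, then $\PI(\partial E)=\Gamma$.

\subsection{Short Gaps}

The next lemma is a pointwise form of the nonexistence theorems in \cite{Co2,KMR}. It assumes nothing about the asymptotic boundary.

\begin{lem}\label{gap}
If $E\subset M$ is minimizing, then every point of $\PI E$ in the cylinder lies on a vertical segment of length $\pi$ contained in $\PI E$.
\end{lem}

\begin{proof}
First, the slab $\BH^2\times(0,h)$ is not minimizing when $h<\pi$. Since $\int_0^\infty(e^{2s}-1)^{-1/2}ds=\pi/2$, we can choose $L$ so that $u(s)=\int_s^L(e^{2\sigma}-1)^{-1/2}d\sigma$ has $u(0)=h/2$. Set $u=0$ for $s>L$, and let $r$ be the distance from the origin of $\BH^2$. Replacing the slab by $\{r>R,\ u(r-R)<t<h-u(r-R)\}$ changes the perimeter by
$$4\pi\int_0^L\big(\sqrt{1+u'^2}-1\big)\sinh(R+s)\,ds-4\pi(\cosh R-1).$$
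Divided by $2\pi e^R$, this tends to $\sqrt{e^{2L}-1}-e^L<0$ as $R\to\infty$.

Next, no nonempty minimizing set $E_0$ lies in a slab of height less than $\pi$. Otherwise we may take $E_0$ connected, with heights filling an interval of length less than some $h<\pi$. The isometric copies of $E_0$ which are barriers for $S^1\times(0,h)$ cover $\BH^2\times(0,h)$. Apply Lemma \ref{barrier} to $S^1\times(0,h)$ and the complement of its closure, using half-spaces as barriers for the latter. The limit is the slab $\BH^2\times(0,h)$, a contradiction.

If the lemma fails, there are $a<t<b<a+\pi$ and $q\in S^1$ with $(q,t)\in\PI E$ and $(q,a),(q,b)\in\tr E^*$. Take $(z_n,t_n)\in E$ converging to $(q,t)$, and move $z_n$ to the origin by isometries of $\BH^2$. By (F2), a subsequence of the images of $E$ converges to a minimizing set. This set misses the planes at heights $a$ and $b$, and meets the slab between them. One of its components lies in that slab, which is impossible.
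\end{proof}

\subsection{Shortest and Taut Caps}

Fix disjoint horodisks at finitely many ideal points. The part of the geodesic $pq$ outside the horodisks at its ends has length $2\log|p-q|+c_p+c_q$, where $c_p$ depends only on the horodisk at $p$. Thus comparing weights is the same as comparing truncated lengths, as in \cite{CR,Co1}, and ratios of weights are M\"obius invariant. Two geodesics of a shortest family, normalized to have endpoints $\pm1$ and $\pm e^d$, satisfy $4e^d\le(e^d-1)^2$. Their distance $d$ therefore exceeds $1$, so shortest families are locally finite.

\begin{lem}\label{plane}
An open set $A\subset\BH^2$, lying on one side of its boundary, is minimizing if and only if $\partial A$ is a shortest family. If $A\times\BR$ is minimizing, then so is $A$.
\end{lem}

\begin{proof}
Let $A$ be minimizing, so that $\partial A$ consists of disjoint geodesics. If two shared an endpoint, we could replace long, nearly parallel pieces of them by two short cross cuts. Suppose that a finite subfamily admits a lighter pairing. Truncate both at very small horodisks, and join the resulting ends by short horocyclic arcs. This gives a cycle mod $2$ bounding a bounded set $Y$, and $A\triangle Y$ has smaller perimeter than $A$. So $\partial A$ is shortest.

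Conversely, suppose that $A$ is not minimizing in some disk transverse to $\partial A$. The minimizer in this disk joins the same boundary points by chords of smaller total length. With the rays of $\partial A$ leaving the disk, these chords form paths which pair the endpoints of a finite subfamily and have smaller truncated length. Straightening the paths gives a lighter pairing.

Finally, if a compact change $A'$ of $A$ saves length $\delta$, then using $A'$ for $|t|<L$ saves area $2L\delta-2|A\triangle A'|$. This is positive for large $L$. (This is the area comparison of \cite{Co1}.)
\end{proof}

For a shortest cap $\Lambda$, let $A_1,A_2\subset\BH^2$ and $U_1,U_2\subset S^1\setminus K$ be the color classes. If $\Lambda$ is a cap of a curve, we number them so that $A_i\cup U_i$ lies in $\Omega_i$. A {\em rival} is a minimizing set $B\ne A_1$ with $U_1\subset\tr B$ and $U_2\subset\tr B^*$. By Lemma \ref{plane}, $\Lambda$ is taut if and only if it has no rival.

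\begin{lem}\label{dim}
Let $B\subset\BH^2$ be minimizing and $J\subset S^1$ open. If $\PI B\cap J$ has Hausdorff dimension less than $1/2$, then it is empty.
\end{lem}

\begin{proof}
Let $\eta\ge0$ be Lipschitz, with $\operatorname{supp}\eta\cap\overline B$ compact. Comparing $B$ with $B\setminus\{\eta>\tau\}$ shows that, for almost every $\tau>0$, the length of $\partial B\cap\{\eta>\tau\}$ is at most that of $B\cap\{\eta=\tau\}$. In $\BH^2$ the area of a bounded set is at most its perimeter. Applying this to $B\cap\{\eta>\tau\}$ and using the coarea formula gives
\begin{equation}\label{cheeger}
\int_B\eta\le2\int_B|\nabla\eta|.
\end{equation}

Suppose $q\in\PI B\cap J$, and fix $s<1/2$ larger than the dimension. Choose an open arc $J_0\supset S^1\setminus J$ with $q\notin\overline{J_0}$. Cover $\PI B\setminus J_0$ by open arcs $J_1,\dots,J_N$ with $\sum_{j\ge1}|J_j|^s$ as small as we like. Let $Y_j$ be the half-plane over $J_j$, and let $\chi=\min(1,d(\cdot,\bigcup Y_j))$.

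Take $z\in B$ with $d(z,Y_0)>2$, and put $r=d(z,\cdot)$. The integral of $e^{-sr}$ over the $1$-neighborhood of $\partial Y_j$ is at most $C_se^{-s\,d(z,Y_j)}$. So \eqref{cheeger} with $\eta=\chi e^{-sr}$ gives
$$(1-2s)\int_B\chi e^{-sr}\le2C_s\sum_{j\ge0}e^{-s\,d(z,Y_j)}.$$
For $j\ge1$ we have $e^{-d(z,Y_j)}\le C_z|J_j|$. Refining the cover and using (F1), we get $(1-2s)e^{-s}c\le2C_se^{-s\,d(z,Y_0)}$. This fails when $z$ is close to $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
Since $K$ is totally disconnected, the components of $\Lambda$ are points and closed geodesics. Let $P$ be the set of endpoints. By Ptolemy's identity, a pairing of $P$ of least weight has no crossings. It is a shortest family, and it induces the alternating coloring of $S^1\setminus P$. So if $\Lambda$ is taut, no other pairing has least weight.

Conversely, suppose that $\Lambda$ gives the only pairing of least weight, and let $B$ be a rival. Near a point $q\notin P$, the set $S^1\setminus K$ has a single color. So near $q$, one of $\PI B$ and $\PI B^*$ lies in $K$, and is empty by Lemma \ref{dim}. Hence all geodesics of $\partial B$ end in $P$. The color changes at each point of $P$, so $\partial B$ is a pairing of $P$. It has least weight by Lemma \ref{plane}. Thus $B=A_1$, a contradiction.
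\end{proof}

\subsection{Hulls}

Let $V\subset S^1$ be open. The union of all barriers for $V\times\BR$ is invariant under vertical translations. We write it as $H(V)\times\BR$ and call $H(V)$ the {\em hull} of $V$. Clearly $H(V)$ increases with $V$. We write $B+t$ for a vertical translate of $B$.

\begin{lem}\label{hull}
\begin{enumerate}
\item[(a)] $H(V)$ is minimizing and $V\subset\tr H(V)$. Disjoint sets have disjoint hulls.
\item[(b)] If $Z\subset H(V)$ is compact, then $Z\times\{0\}$ lies in one barrier for $V\times\BR$. Hence there is a compact $F\subset V$ with $Z\subset H(V')$ for all open $V'\supset F$.
\item[(c)] Let $\Omega\subset\PI M$ be open with $V\times\{+\infty\}\subset\Omega$, and let $z\in H(V)\cup V$. There is a set $B$ such that all $B+t$, $t\ge0$, are barriers for $\Omega$, and their union $Y$ satisfies
$$(z,+\infty)\in\tr Y,\qquad \PI Y\subset\Omega\cup\big(H(V)\times\{+\infty\}\big).$$
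\item[(d)] If $\Lambda$ is taut, then $H(U_i)=A_i$ for $i=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=\bigcup F_n$, where $F_n\subset\operatorname{int}F_{n+1}$ are finite unions of closed arcs, and put $R_n=F_n\times[-n,n]$. Apply Lemma \ref{barrier} to $\operatorname{int}R_n$ and $\PI M\setminus R_n$, and call the limit $B_n$. Every point outside $R_n$ is in the trace of a barrier for $\PI M\setminus R_n$, namely a half-space or some $B_R$. So $\PI B_n\subset R_n$. Thus each $B_n$ is a barrier for $V\times\BR$, we have $B_n\subset B_{n+1}$, and every barrier for $V\times\BR$ lies in some $B_n$.

Therefore $H(V)\times\BR=\bigcup B_n$. This proves (b), and by (F2) and Lemma \ref{plane} it shows that $H(V)$ is minimizing. Tall rectangles give $V\subset\tr H(V)$. If $B$ and $B'$ are barriers for disjoint sets, then $B'\subset B^*$ by Lemma \ref{comp}. This proves (a).

For (c), take a barrier for $V\times\BR$ which contains $(z,0)$ or, if $z\in V$, has $(z,0)$ in its trace. Its asymptotic boundary is compact in $V\times\BR$, so a sufficiently high translate $B$ has the first two properties. Isometries close to the identity take $B$ to barriers for $V\times\BR$, so $\partial B\subset H(V)\times\BR$. Hence the closure of $B$ in $\overline M$ is a compact subset of $(H(V)\cup V)\times\BR$. This gives the last property.

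For (d), part (a) shows that $H(U_1)$ and $H(U_2)^*$ both have $U_1$ in their trace and $U_2$ in the trace of their complement. As there is no rival, both equal $A_1$.
\end{proof}

\section{Classification of Fillable Curves}

In this section we prove Theorem \ref{main}. We argue for the upper cap $\Lambda=\Gamma^+$, the lower one being symmetric.

\step{Step 1:} {\em If $\Gamma$ is strongly fillable, then it is weakly tall and its caps are shortest.}

Let $E$ be minimizing with $\PI(\partial E)=\Gamma$. Each component of $\PI M\setminus\Gamma$ lies in $\tr E$ or in $\tr E^*$.

\step{Step 1a:} {\em $\Lambda\cap\BH^2$ is a shortest family, with $\tr E$ on exactly one side of each geodesic.}

Let $A$ and $A'$ be the sets of $z\in\BH^2$ with $(z,+\infty)$ in $\tr E$ and in $\tr E^*$, respectively. Their union $\BH^2\setminus\Lambda$ is dense. Any limit of $E-t_n$ with $t_n\to\infty$ contains $A\times\BR$ and misses $A'\times\BR$. By (F1) it equals $\widehat A\times\BR$, where $\widehat A$ is the interior of $\overline A$. If $z\in\Lambda\cap\BH^2$, there are points $(z_n,t_n)\in\partial E$ with $z_n\to z$ and $t_n\to\infty$, so $z\in\partial\widehat A$ by (F2). Hence $\Lambda\cap\BH^2=\partial\widehat A$ and $\widehat A=A$. Now apply Lemma \ref{plane}.

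\step{Step 1b:} {\em Every point of $\Gamma$ on a corner circle is a limit of points of $\Gamma$ in the cylinder, and $\Lambda$ is a shortest cap.}

Otherwise there are $q\in\Lambda\cap S^1$, an open arc $J\ni q$ and $T$ such that $J\times(T,\infty)$ misses $\Gamma$. Say it lies in $\tr E$. By Lemma \ref{comp}, $E$ contains all high translates of some $B_R$ with $R\subset J\times\BR$ centered over $q$. Then $(q,+\infty)\in\tr E$, a contradiction. Consequently no point of $S^1$ is interior to a subarc of $\Gamma$ contained in $\Lambda$. With Step 1a, every component of $\Lambda$ is a point of $S^1$ or the closure of one geodesic.

\step{Step 1c:} {\em After renumbering, $\tr E=\Omega_1$ and $\tr E^*=\Omega_2$.}

Otherwise some component $\Gamma_0$ of $\Gamma$ has, say, $\tr E^*$ on both sides. By Step 1a it misses the open disks. It is a component of $\PI E$, so by Lemma \ref{gap} its part in the cylinder is a union of vertical segments of length $\pi$. A Jordan curve contains only countably many disjoint arcs, so these segments lie on countably many vertical lines. Hence each component of $\Gamma_0\cap(S^1\times\BR)$ is a whole vertical line. By uniform continuity there are finitely many, and by Step 1b they are dense in $\Gamma_0$. So $\Gamma_0$ is a finite disjoint union of closed arcs, which is absurd.

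Thus $\PI E=\overline{\Omega_1}$ and $\PI E^*=\overline{\Omega_2}$, and $\Gamma$ is weakly tall by Lemma \ref{gap}. This proves (1).

\step{Step 2:} {\em If $\Gamma$ is tall with taut caps, then it is stably fillable, and hence strongly fillable.}

Let $(E_n)$ be a Plateau sequence and, by symmetry, let $p\in\Omega_1$. If $p$ is in the cylinder, it is interior to a tall rectangle $R\subset\Omega_1$. Then $B_R\subset E_n$ for large $n$, as in Lemma \ref{barrier}.

If $p=(z,+\infty)$, then $z\in A_1\cup U_1=H(U_1)\cup U_1$ by Lemma \ref{hull}(d). Take $B$ and $Y$ from Lemma \ref{hull}(c), with $V=U_1$ and $\Omega=\Omega_1$. The set $\PI Y$ is compact in $\Omega_1$, so $Y\setminus M_n\subset E_n$ for large $n$. Lemma \ref{comp}, applied to each $B+t$, gives $Y\subset E_n$.

So the sequence does not escape. For any stably fillable curve, a limit $E$ of a Plateau sequence has $\Omega_1\subset\tr E$ and $\Omega_2\subset\tr E^*$, so $\partial E$ fills the curve. This proves (2) and half of (3).

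\step{Step 3:} {\em If $\Gamma$ is stably fillable, then it is tall with taut caps.}

Let $E$ be the filling just described. By Step 1 the caps are shortest. Take $\psi$ as after Definition \ref{plateau}. For a regular value $\e>0$, let $E^\e$ be a limit of minimizers in $M_n$ with the fixed exterior data $\{\psi>\e\}$. By Lemma \ref{barrier}, $E^\e$ misses every barrier for the open set $\Omega^\e=\{\psi<\e\}\cap\PI M$, which contains $\overline{\Omega_2}$.

Every $p\in\Omega_1$ lies in $\PI E^\e$ for some $\e$. If not, take regular values $\e_k\searrow0$ and points $p_k\in(E^{\e_k})^*$ converging to $p$. By (F2) there are $n_k\to\infty$ such that the minimizer in $M_{n_k}$ with data $\{\psi>\e_k\}$ misses a neighborhood of $p_k$. These minimizers form a Plateau sequence which escapes at $p$.

For every isometry $g$ close to the identity, $gE^*$ is a barrier for $\Omega^\e$, so $\PI E^\e$ misses $g\Omega_2$. These sets $g\Omega_2$ cover the part of $\overline{\Omega_2}$ in the cylinder. Hence the part of $\PI E^\e$ in the cylinder lies in $\Omega_1$. By Lemma \ref{gap}, every point of $\Omega_1$ in the cylinder lies on a closed vertical segment of length $\pi$ inside $\Omega_1$, so its gap is longer than $\pi$. The same holds for $\Omega_2$, and $\Gamma$ is tall.

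Suppose that $\Lambda$ has a rival $B$. After exchanging the colors if necessary, there is a point $o\in A_1\cap B^*$. The open set $V=\{\theta:\psi(\theta,+\infty)<\e\}$ contains $S^1\setminus U_1\supset\PI B^*$. So $o\in B^*\subset H(V)$, by Lemmas \ref{comp} and \ref{hull}(a). By Lemma \ref{hull}(c), barriers for $\Omega^\e$ cover a neighborhood of $(o,+\infty)$ in $M$. So this point of $\Omega_1$ lies in no $\PI E^\e$, a contradiction. This completes the proof of Theorem \ref{main}. \qed

\section{Fillable and Non-Fillable Curves with Given Caps}

We now prove Theorem \ref{caps}. By Theorem \ref{main}, it remains to construct a strongly fillable tall curve when both caps are shortest, and a tall curve which is not strongly fillable when some cap is not taut. Both will be images of a given curve under a {\em deformation}, that is, a homeomorphism of $\PI M$ fixing the two closed disks pointwise. We write $U_i(t)=\{\theta:(\theta,t)\in\Omega_i\}$.

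\subsection{Stretching}

\begin{lem}\label{stretch}
Let $\Gamma$ be a curve and $\{J_k\}$ a locally finite family of compact intervals in $\BR$. Let $i_k\in\{1,2\}$, and let $Z_k\subset\BH^2$ be compact with $Z_k\subset H(U_{i_k}(t))$ for all $t\in J_k$. Then there are a deformation $\Phi$ and an increasing homeomorphism $\phi$ of $\BR$ such that $\Phi(\Gamma)$ is tall, and each $Z_k\times\phi(J_k)$ is covered by barriers for $\Phi(\Omega_{i_k})$.
\end{lem}

\begin{proof}
Let $t_0\in J_k$. By Lemma \ref{hull}(b), $Z_k\times\{0\}$ lies in a minimizing set $B$ with $\PI B\subset F\times[-L,L]$, where $F\subset U_{i_k}(t_0)$ is compact. Choose $\e\le1$ with $F\times[t_0-2\e,t_0+2\e]\subset\Omega_{i_k}$. Finitely many of the intervals $[t_0-\e,t_0+\e]$ cover $J_k$. The corresponding sets $F\times[t_0-2\e,t_0+2\e]$, for all $k$, form a locally finite family disjoint from $\Gamma$.

The part of $\Gamma$ in the cylinder is a topological $1$-submanifold, closed in the cylinder. By the classical taming theorems for surfaces \cite{Mo}, it can be made polygonal by a homeomorphism which moves points by less than any given positive continuous function. We may then replace the edges by fine staircases. If the function is small enough, and tends to zero at the ends of the cylinder, we get a deformation which keeps each set of our family on its side of the curve. In the cylinder, the new curve is a locally finite union of horizontal and vertical segments.

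Now apply $(\theta,t)\mapsto(\theta,\phi(t))$. Choose $\phi'\ge1$ so large that distinct heights of horizontal segments become more than $\pi$ apart, and that $\phi'>L/\e$ on each $[t_0-2\e,t_0+2\e]$. The ends of a gap lie on horizontal segments, so the resulting curve is tall. For $|t-t_0|\le\e$, the set $B+\phi(t)$ is a barrier for the new $\Omega_{i_k}$ and contains $Z_k\times\{\phi(t)\}$.
\end{proof}

With the empty family, the lemma shows that every curve can be deformed to a tall one.

\subsection{Non-Fillable Curves}

Let $\Gamma$ be a curve whose cap $\Lambda=\Gamma^+$ is not taut. If $\Lambda$ is not shortest, no tall deformation of $\Gamma$ is strongly fillable, by Theorem \ref{main}(1). So let $\Lambda$ be shortest, with a rival $B$. After exchanging the colors if necessary, there is a point $o\in B\cap A_2$.

The set $K$ is nowhere dense. For each $n$, cover it by finitely many disjoint open arcs $J_{n,j}$ of length less than $1/n$, each meeting $K$. Let $V_n'=U_1\cup\bigcup_jJ_{n,j}$, and let $V_n$ be $V_n'$ with the endpoints of these arcs removed. Lemma \ref{dim}, applied to $H(V_n)^*$, gives $V_n'\subset\tr H(V_n)$. Since $\PI B\subset U_1\cup K\subset V_n'$, we get $o\in B\subset H(V_n)$. Choose a compact $F_n\subset V_n$ as in Lemma \ref{hull}(b) for $Z=\{o\}$. It is the union of the compact sets $F_n\cap J_{n,j}$ and a compact set $F_n'\subset U_1$.

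As $\Lambda$ is shortest, no point of $K$ is interior to a subarc of $\Gamma$ in $\Lambda$. So every point of $K$ is a limit of points of $\Gamma$, and hence of $\Omega_1$, in the cylinder. We can therefore choose $T_1<T_1'<T_2<T_2'<\cdots\to\infty$ such that $F_n'\times[T_n,\infty)\subset\Omega_1$ and every box $J_{n,j}\times(T_n,T_n')$ meets $\Omega_1$. Fix $t_n\in(T_n,T_n')$.

In each box, apply a compactly supported homeomorphism which enlarges a small disk of $\Omega_1$ until it contains $(F_n\cap J_{n,j})\times\{t_n\}$. The boxes are disjoint and their diameters in $\PI M$ tend to zero, so together these maps form a deformation. For the deformed curve we have $F_n\subset U_1(t_n)$, and so $o\in H(U_1(t_n))$.

Lemma \ref{stretch} now gives a tall curve with the same caps, for which every $(o,\phi(t_n))$ lies in a barrier for $\Omega_1$. If this curve were strongly fillable, Step 1c would give a minimizing set $E$ with $\tr E=\Omega_1$ and $\tr E^*=\Omega_2$. By Lemma \ref{comp}, $E$ would contain the points $(o,\phi(t_n))$. They converge to $(o,+\infty)\in\Omega_2$, a contradiction. This proves Theorem \ref{caps}(2).

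\subsection{Fillable Curves}

The idea is to make the horizontal sections of the curve approach the cap slowly, through configurations which are essentially taut.

Let $\Lambda$ be a shortest cap, and fix $o\in\BH^2\setminus\Lambda$. Number the geodesics $\gamma_1,\gamma_2,\dots$ of $\Lambda$ by increasing distance from $o$. Let $I_k$ be the closed arc which $\gamma_k$ separates from $o$. Let $\F_n=\{\gamma_1,\dots,\gamma_n\}$, with set of endpoints $P_n$. Then $I_k\cap P_n=\emptyset$ for $k>n$. If there are only $N$ geodesics, put $\F_n=\F_N$ and $I_n=\emptyset$ for $n>N$, and omit the requirements on empty arcs below.

We break ties between pairings by a version of Thurston's strip deformation \cite{Th}. Let $T_k^\sigma$ be the translation by $\sigma>0$, away from $o$, along the perpendicular from $o$ to $\gamma_k$. If $p$ is an endpoint and $k_1<\dots<k_r$ are the indices with $p\in I_k$, put $p^\sigma=T^\sigma_{k_1}\cdots T^\sigma_{k_r}(p)$. Let $\F_n^\sigma$ be the family obtained from $\F_n$ by moving each endpoint $p$ to $p^\sigma$. We color the complements of $\F_n$ and $\F_n^\sigma$ so that $o$ keeps its color.

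\begin{lem}\label{strip}
The map $p\mapsto p^\sigma$ preserves the cyclic order of $P_n$, and $\F_n^\sigma$ is the only pairing of least weight of its endpoints.
\end{lem}

\begin{proof}
The map is obtained by applying $T_k^\sigma$ to the points in $I_k$, for $k=n,n-1,\dots,1$ in turn. As $T_k^\sigma(I_k)\subset I_k$, each step preserves the cyclic order.

For step $k$, use the upper half-plane with $I_k=[-1,1]$ and $T_k^\sigma(x)=x/\kappa^2$, where $\kappa=e^{\sigma/2}$. Up to a M\"obius map, the step is $x\mapsto x/\kappa$ on $I_k$ and $y\mapsto\kappa y$ outside $I_k$. It multiplies the weights of all pairings by a common constant. In addition, each pair with $x\in I_k$ and $y\notin I_k$ contributes the factor
$$\frac{|\kappa y-x/\kappa|}{|y-x|}>1,$$
read as $\kappa$ if $y=\infty$. The pairing $\F_n$ has no such pair, while every other pairing has one for some $k$. Since $\F_n$ had least weight at the start, the lemma follows.
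\end{proof}

By a {\em monotone map} we mean a continuous, weakly monotone map $S^1\to S^1$ of degree one. Convex combinations are formed using lifts to $\BR$. For a monotone map $g$, let $V_i(g)$ be the open set of all $\theta$ with $g^{-1}(\theta)\subset U_i$.

\begin{lem}\label{path}
There is a continuous path $G_s$, $s\ge0$, of monotone maps with $G_0=\id$ and $G_s\to\id$ uniformly as $s\to\infty$, such that every compact subset of $A_i$ lies in $H(V_i(G_s))$ for all large $s$.
\end{lem}

\begin{proof}
Let $O_n=(S^1\setminus K)\setminus\bigcup_{k>n}I_k$. These are open sets which increase to the dense set $S^1\setminus K$. On $O_n$ the colorings by $\Lambda$ and by $\F_n$ agree.

The set $O_n$ meets every component $J$ of $S^1\setminus P_n$. Otherwise, replace each maximal $I_k\subset J$ with $k>n$ by the geodesic $\gamma_k$. This turns $\overline J$ into an arc in $\Lambda$ which joins two points of $P_n$ and avoids the geodesics of $\F_n$. No such arc exists in a shortest cap.

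Pick an interior point $c_{n+1}$ of $I_{n+1}$. Since $O_n=O_{n+1}\setminus I_{n+1}$, the previous paragraph for $n+1$ shows that $O_n$ meets every component of $S^1\setminus(P_n\cup\{c_{n+1}\})$. So there are monotone maps $g_n\to\id$ such that $g_n$ fixes $P_n$ and $c_{n+1}$, and is locally constant outside a compact subset of $O_n$. To construct $g_n$, let it increase only near a finite subset of $O_n$ which meets all these components and becomes dense as $n\to\infty$.

The map $g_n$ takes finitely many values on $S^1\setminus O_n$. So, up to finitely many points, $V_i(g_n)$ contains the arcs of color $i$ for $\F_n$.

Now let $g$ be a convex combination of $g_n$ and $g_{n+1}$. It fixes $P_n$, maps $I_{n+1}$ into itself, and takes finitely many values on $S^1\setminus O_{n+1}$. So for all but finitely many $\theta\notin I_{n+1}$, the set $g^{-1}(\theta)$ lies in $O_n$ and has the color which $\F_n$ gives to $\theta$. The colorings by $\F_n$ and $\F_{n+1}$ differ exactly on $I_{n+1}$. Hence, up to finitely many points, $V_i(g)$ contains the arcs of color $i$ for one of these two families, namely the one which does not give $I_{n+1}$ the color $i$.

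Let $k_n^\sigma$ be the piecewise linear homeomorphism of $S^1$ extending $p\mapsto p^\sigma$ from $P_n$. Choose $\sigma_n\searrow0$ so that the points of $P_{n+1}$ move by less than $1/n$ when $\sigma\le\sigma_n$. Join $k_n^{\sigma_n}\circ g_n$ to $k_{n+1}^{\sigma_{n+1}}\circ g_{n+1}$ in three stages:
\begin{itemize}
\item move the first factor linearly from $k_n^{\sigma_n}$ to $k_{n+1}^{\sigma_n}$;
\item move the second factor linearly from $g_n$ to $g_{n+1}$;
\item decrease $\sigma$ from $\sigma_n$ to $\sigma_{n+1}$.
\end{itemize}
Concatenate these paths, after an initial segment starting at the identity. The result tends to the identity.

Along the $n$-th path, $V_i(G_s)$ contains all but finitely many points of the arcs of color $i$ for some $\F_m^\sigma$, with $m\in\{n,n+1\}$ and $0<\sigma\le\sigma_n$. By Lemma \ref{strip} and Proposition \ref{explicit}, adding finitely many ideal points to $\F_m^\sigma$ gives a taut cap. By Lemma \ref{hull}(d), $H(V_i(G_s))$ contains the region of color $i$ for $\F_m^\sigma$. For large $n$, these regions contain any given compact subset of $A_i$.
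\end{proof}

Now let $\Gamma$ be a curve with shortest caps, and apply Lemma \ref{path} to $\Lambda=\Gamma^+$. Choose increasing compact sets $Z_i^n$, possibly empty at first, which exhaust $A_i$ and satisfy $Z_i^n\subset H(V_i(G_s))$ for $s\in[n,n+1]$.

If $F\subset V_i(G_s)$ is compact, then $h^{-1}(F)$ stays in a fixed compact subset of $U_i$ for all $h$ uniformly close to $G_s$. By Lemma \ref{hull}(b) and the compactness of $[n,n+1]$, there are therefore $\delta_n>0$ and compact sets $C_i^n\subset U_i$ with the following property. If $U\supset C_i^n$ is open, and $h$ is a homeomorphism within $\delta_n$ of some $G_s$ with $s\in[n,n+1]$, then $Z_i^n\subset H(h(U))$.

Put $h_s=(1-\delta(s))G_s+\delta(s)\,\id$, where $\delta$ is positive, continuous, and so small that $h_s$ is within $\delta_n$ of $G_s$ on $[n,n+1]$. These are homeomorphisms, with $h_0=\id$ and $h_s\to\id$. Choose $0=T_0<T_1<\cdots\to\infty$ with $C_i^n\times[T_n,\infty)\subset\Omega_i$ for $n\ge1$. Let $s(t)$ be piecewise linear with $s(T_n)=n$. Apply $(\theta,t)\mapsto(h_{s(t)}(\theta),t)$ for $t\ge0$, and the analogous map for the lower cap for $t\le0$. This is a deformation, after which
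$$Z_i^n\subset H(U_i(t))\qquad\text{for } t\in[T_n,T_{n+1}],\ n\ge1,$$
and similarly near the lower cap.

Lemma \ref{stretch} turns this curve into a tall curve with the same caps. Every point of its side $\Omega_i$ has a neighborhood whose part in $M$ is covered by barriers for $\Omega_i$. In the open disks this holds by construction, and in the cylinder by tallness. On the corner circles it follows from Lemma \ref{hull}(c) with $z\in V=U_i$. By Lemma \ref{barrier}, the curve is strongly fillable. This proves Theorem \ref{caps}(1). \qed

\section{Curves of Critical Height}

In this section we prove Theorem \ref{critical}. For $\lambda>1$, the image of $\Gamma$ under $t\mapsto\lambda t$ is tall and has the same caps. By Theorem \ref{main} it is filled by a minimizing set $E_\lambda$ whose trace is the image $\Omega_1^\lambda$ of $\Omega_1$. Let $E$ be a limit of $E_\lambda$ as $\lambda\searrow1$.

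A barrier for $\Omega_i$ is a barrier for $\Omega_i^\lambda$ when $\lambda$ is close to $1$. So $E$ contains all barriers for $\Omega_1$ and misses all barriers for $\Omega_2$. By Lemma \ref{hull}(c),(d) and the tall rectangles, every point of $\Omega_1$ (of $\Omega_2$) outside the critical gaps lies in $\tr E$ (in $\tr E^*$). It remains to show that a critical gap, say in $\Omega_1$, lies in $\tr E$.

\step{Step 1:} {\em The strip.}

Near the gap, $\Omega_1$ is a strip $f_-(x)<t<f_+(x)$ with $f_\pm$ smooth, where $x\in\BR$ is the angle. Continue $f_\pm$ along the maximal interval on which $f_+-f_-=\pi$. By the compactness assumption, this interval is closed, the functions $f_\pm$ are bounded on it, and they extend smoothly past its endpoints.

If the interval is bounded, it lies in some $[a,b]$ on which $f_+-f_-\ge\pi$, with strict inequality at $a$ and $b$. If it is unbounded, the continuous function $f_-(x+2\pi)-f_-(x)$ is at each point either zero or at least $\pi$ in absolute value. Boundedness forces it to vanish. Then the strip is an annulus between the graphs of some $f$ and $f+\pi$, and we let $x$ range over the circle.

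Put $m=(f_++f_-)/2$. In both cases there is a smooth function $w>0$ with
\begin{equation}\label{w}
4w''+(1-m'^2)w>0.
\end{equation}
On $[a,b]$, take $w=e^{kx}$ with $k$ large. On the circle, take the first eigenfunction of the operator in the theorem.

\step{Step 2:} {\em A family of subsolutions.}

Write points of the disk as $e^{-y+ix}$. The metric of $M$ is $(dx^2+dy^2)/\sinh^2y+dt^2$, and a graph $y=v(x,t)>0$ is minimal exactly when it solves the elliptic equation
$$Q[v]:=(\sinh^2v+v_t^2)v_{xx}-2v_xv_tv_{xt}+(1+v_x^2)(v_{tt}+\sinh v\cosh v)=0.$$
We perturb the profile $y=\cos t$ of the parabolic catenoid (see \cite{FMMR}). Put $\mu=\lambda m$, $\tau=t-\mu(x)$, $\varphi=w^2$, and $v_0=\varphi(x)\cos\tau$ for $|\tau|\le\pi/2$. Then $(v_0)_{tt}+v_0=0$. Since $Q$ is odd, for any smooth $v_1$ we have
$$Q[\delta v_0+\delta^3v_1]=\delta^3\big((v_1)_{tt}+v_1+q\big)+O(\delta^5),$$
where $q=\varphi^2(v_0)_{xx}-2(v_0)_x(v_0)_t(v_0)_{xt}+\tfrac23v_0^3$. The part of $q$ which is even in $\tau$ is
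$$\varphi^2(\varphi''-\varphi\mu'^2)\cos\tau-2\varphi(\varphi'^2-\varphi^2\mu'^2)\sin^2\tau\cos\tau+\tfrac23\varphi^3\cos^3\tau.$$
Therefore
\begin{align*}
2\kappa(x):=\int_{-\pi/2}^{\pi/2}q\cos\tau\,d\tau
&=\frac\pi4\varphi\big(2\varphi\varphi''-\varphi'^2+(1-\mu'^2)\varphi^2\big)\\
&=\frac\pi4w^5\big(4w''+(1-\mu'^2)w\big).
\end{align*}
By \eqref{w}, $\kappa$ has a positive lower bound for $\lambda$ near $1$.

For each $x$, let $v_1$ solve $(v_1)_{\tau\tau}+v_1=\kappa-q$ with $v_1=(v_1)_\tau=0$ at $\tau=-\pi/2$. The right side is orthogonal to $\cos\tau$, so $v_1$ also vanishes at $\tau=\pi/2$. It is smooth in $(x,\tau,\lambda)$, and $|v_1|\le C\cos\tau$. Put $v^\delta=\delta v_0+\delta^3v_1$. There is $\delta_0>0$, independent of $\lambda$ near $1$, such that for $0<\delta\le\delta_0$ and $|\tau|<\pi/2$,
$$v^\delta>0,\qquad \partial_\delta v^\delta>0,\qquad Q[v^\delta]=\delta^3\kappa+O(\delta^5)>0.$$

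\step{Step 3:} {\em Sliding.}

Let $N_\delta$ be the image in $M$ of $\{|\tau|<\pi/2,\ 0<y\le v^\delta\}$. Its closure adds only the compact set $\{y=0,\ |\tau|\le\pi/2\}$. This set lies in $\Omega_1^\lambda=\tr E_\lambda$, because $\lambda(f_+-f_-)>\pi$. So $N_\delta\subset E_\lambda$ for small $\delta$, and this is an open condition on $\delta$.

In the case of an interval, the segments $|t-m(x)|\le\pi/2$ over $x=a$ and $x=b$ are interior to fixed tall rectangles $R\subset\Omega_1$. Decrease $\delta_0$ so that, for all $\lambda$ near $1$, the sides $x=a$ and $x=b$ of $N_{\delta_0}$ lie in the corresponding sets $B_R\subset E_\lambda$.

Suppose that $N_\delta\subset E_\lambda$ first fails at some $\delta\le\delta_0$. Then $\partial E_\lambda$ touches the graph of $v^\delta$ at an interior point. Near that point it is a graph $y=u(x,t)$ with $u\ge v^\delta$. At the contact point, ellipticity gives $0=Q[u]\ge Q[v^\delta]>0$, a contradiction.

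Hence $N_{\delta_0}\subset E_\lambda$ for all $\lambda$ near $1$. Letting $\lambda\searrow1$, we see that the critical gap lies in $\tr E$. This proves Theorem \ref{critical}. \qed

\section{Final Remarks}

\subsection{Curves with Short Gaps}

In Theorem \ref{main}(1), ``weakly tall'' cannot be replaced by any positive lower bound on the gaps. Let $\rho$ be the signed distance to a geodesic of $\BH^2$, let $u=\log\coth(|\rho|/2)$, and let $\ell>0$. Put
$$E=\{\rho<0,\ t>\ell+u\}\cup\{\rho>0,\ t<-u\}.$$
The unit vector field
$$\operatorname{sgn}(t-\ell/2)\,\operatorname{sech}\rho\;\partial_\rho+\tanh\rho\;\partial_t$$
is divergence free in the sense of distributions, since its jump is tangent to the plane $t=\ell/2$. It is the outer normal along $\partial E$, so $E$ is minimizing. The asymptotic boundary of $\partial E$ is a pair of disjoint infinite rectangles, with two gaps of length $\ell$. This tame curve is an infinite version of the exceptional curves which Mazet pointed out (see \cite{Co2}). It shows that the necessity of tallness in \cite[Theorem 1.1]{Co1} requires excluding such curves.

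\subsection{What Remains Open}

Theorems \ref{main}(3) and \ref{caps} are complete classifications. We do not, however, decide the strong fillability of every individual curve. Two borderline classes remain among the weakly tall curves with shortest caps.

The first consists of curves with a cap which is not taut. The exact polygons of \cite{Co1} give such caps, and by Theorem \ref{main} so does the wild non-fillable example given there. By Theorem \ref{caps}, each such pair of caps belongs both to a strongly fillable tall curve and to a tall curve which is not strongly fillable. Any criterion must therefore use the shape of the curve in the cylinder.

The second consists of curves which are not tall and are not covered by Theorem \ref{critical}. Both behaviors occur here too: the example above is strongly fillable, while a rectangle of height $\pi$ is not \cite{Co2}.

\begin{question}
For which smooth functions $f$ on $S^1$ is the union of the graphs of $f$ and $f+\pi$ strongly fillable?
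\end{question}

\begin{question}
What is the largest constant which can replace $1/2$ in Proposition \ref{explicit}?
\end{question}

\end{document}
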